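\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[scale=0.72]{geometry}
\usepackage{hyperref}

\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\Sing{\operatorname{Sing}}

\title{Recognizing the boundary of the Milnor fiber\\ of a surface singularity is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is NP-hard to decide whether an oriented graph manifold bounds the Milnor fiber of a smoothing of a reduced complex surface singularity. Unless P${}={}$NP, Grauert's criterion therefore has no analogue for non-isolated singularities that can be tested in polynomial time. We also show that recognizing the links of isolated hypersurface singularities of $\C^3$ contains the realization problem for complex line arrangements.
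\end{abstract}

\section{Introduction}

Since Milnor's book \cite{Mil68}, a basic way to study a singular point has been to look at the smooth fibers near it. Let $(X,0)$ be a germ of complex threefold, and let $f$ be a holomorphic function on it whose zero locus $V(f)$ is a reduced surface containing $\Sing(X)$. By work of Hamm \cite{Ham71} and L\^e \cite{Le77}, a nearby level of $f$ cuts a small ball along a compact oriented $4$-manifold $F$, the \textbf{Milnor fiber} of the \textbf{smoothing} $f$. We ask which oriented $3$-manifolds occur as $\partial F$.

When the singularity of $V(f)$ is isolated, $\partial F$ is its link. By Mumford \cite{Mum61} and Grauert \cite{Gra62}, the links of normal surface singularities are exactly the \textbf{graph manifolds} given by connected plumbing graphs with positive edges and negative definite intersection matrix. On a graph in Neumann's normal form \cite{Neu81}, Gaussian elimination tests this in polynomial time. No comparable test is known for the links of \textbf{hypersurfaces} of $\C^3$.

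For non-isolated singularities, $\partial F$ is still a graph manifold. For functions on $\C^3$, this is due to Michel \& Pichon \cite{MP16} and N\'emethi \& Szil\'ard \cite{NS12}. It was extended by Fern\'andez de Bobadilla \& Menegon Neto \cite{FM14}, and Curmi proved it for all smoothings of reduced surfaces in \cite{Cur20}. In \cite{Cur19}, Curmi computes the graph of a Newton non-degenerate function on a toric threefold from its Newton polyhedron. These works go from the singularity to the graph. The aim stated in the introductions of \cite{Cur19} and \cite{Cur20} is the converse: a counterpart of Grauert's theorem, telling which graph manifolds are obtained. For lens spaces, Ghaed Sharaf \& S\"uss \cite{GS26} have recently realized the fillings of some non-standard contact structures as Milnor fibers.

We prove the following theorem:

\begin{theo}
It is NP-hard to decide whether the oriented manifold defined by a plumbing graph is the boundary of the Milnor fiber of a smoothing of a reduced surface singularity. This holds even for irreducible rational homology spheres with four Seifert pieces, and with the weights of the graph written in unary.
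\end{theo}

The theorem comes from an exact criterion, Theorem \ref{thm criterion}. To three sequences $a,b,c$ of $m$ integers we associate a graph manifold $M(a,b,c)$. Under explicit numerical hypotheses, we show that it bounds a Milnor fiber if and only if $a$ and $b$ can be reordered so that $c=a+b$. Deciding whether such a reordering exists is a classical NP-complete problem.

The main work is the obstruction, which has to apply to every smoothing, with no hypothesis on $X$. Its last step is a known one: symplectic fillings of L-spaces are negative definite \cite{OSz04}, so Donaldson's theorem applies to them. Lecuona \& Lisca \cite{LL11} and Owens \& Strle \cite{OS12} used this to show that certain L-spaces have no filling. Here the manifold is not assumed to be an L-space, and the contact structure induced by a hypothetical smoothing is unknown. We prove an inequality satisfied by such contact structures (Proposition \ref{prop euler}), and use it to embed the filling in a filling of an L-space.

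The total spaces of our smoothings are not required to be smooth or toric. So the theorem does not settle the realization problem for non-isolated functions on $\C^3$, nor for the Newton non-degenerate functions of \cite{Cur19}. For isolated hypersurface singularities, an independent argument gives the following (see Theorem \ref{thm hyp}):

\begin{theo}
To each line combinatorics $\Lambda$ is associated an explicit negative definite graph $\Gamma_\Lambda$ which defines the link of an isolated hypersurface singularity of $\C^3$ if and only if $\Lambda$ is realized by an arrangement of complex lines.
\end{theo}

By Mn\"ev's universality theorem, any criterion for hypersurface links must therefore be able to decide whether a system of polynomial equations with integer coefficients has a complex solution.

The plan is as follows:
\begin{itemize}
\item Section \ref{sec setting} defines the manifolds $M(a,b,c)$ and states the criterion,
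\item Section \ref{sec tools} collects the results of contact topology that we use,
\item Section \ref{sec euler} proves the inequality,
\item Section \ref{sec proof} proves the criterion and deduces NP-hardness,
\item Section \ref{sec hyp} treats the links of hypersurfaces.
\end{itemize}

\section{Milnor fiber boundaries and graph manifolds}\label{sec setting}

All manifolds are oriented, and diffeomorphisms preserve orientations.

\subsection{Smoothings}

\begin{defn}\label{def smoothing}
A \textbf{smoothing} is a holomorphic germ $f\colon (X,0)\to(\C,0)$, where $X$ is reduced of pure dimension $3$, the fiber $V(f)$ is a reduced surface, and $X\setminus V(f)$ is smooth. Let $\rho\colon X\to\R_+$ be real analytic with $\rho^{-1}(0)=\{0\}$. The \textbf{Milnor fiber} of $f$ is
$$F=\{f=t\}\cap\{\rho\leqslant\varepsilon\},\qquad 0<|t|\ll\varepsilon\ll1.$$
A \textbf{Milnor fiber boundary} is a $3$-manifold diffeomorphic to some $\partial F$.
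\end{defn}

The diffeomorphism type of $\partial F$ does not depend on $\rho$, $\varepsilon$ or $t$.

\subsection{Graph manifolds and Euler numbers}

We refer to \cite{Neu81} for plumbing calculus, and to \cite{Hat} for Seifert manifolds and the JSJ decomposition. In our graphs all genera are $0$ and all edges are positive. The manifold defined by $\Gamma$ is denoted $M_\Gamma$. For a tree, changing the signs of all weights reverses the orientation.

Seifert fibrations will have orientable bases. The Euler number of a closed Seifert manifold is normalized so that a vertex of weight $w$ with leaves of weights $w_j$ gives $w-\sum 1/w_j$.

Let $P$ be a Seifert manifold with boundary, with a slope other than the fiber chosen on each boundary torus. We denote by $e(P)$ the Euler number of the corresponding Dehn filling. It has the following standard properties.
\begin{itemize}
\item[(E1)] As a function of one slope, $e(P)$ is an affine coordinate on the circle of slopes minus the fiber. The direction in which it decreases depends only on the orientation of the boundary torus.
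\item[(E2)] If $P$ and $P'$ are glued along a torus on which the fibers agree and the chosen slopes agree, then $e(P\cup P')=e(P)+e(P')$.
\item[(E3)] If the slopes are those of the boundary of a surface transverse to the fibers, then $e(P)=0$.
\end{itemize}

\begin{rk}\label{rk chains}
For $k=(k_1,\dots,k_n)$ with all $k_j\geqslant2$, let $G(k)$ be the graph made of a central vertex of weight $-n$ carrying $n$ chains of $(-2)$-vertices, of lengths $k_j-1$. By plumbing calculus, $G(k)$ is equivalent to a vertex of weight $0$ carrying leaves of weights $+k_j$. This remains true when the central vertex is attached to another graph.
\end{rk}

\subsection{The manifolds $M(a,b,c)$}

\begin{defn}
Let $a,b,c$ be sequences of $m$ integers, all at least $2$. We denote by $M(a,b,c)$ the manifold defined by the tree of Figure \ref{fig graph}. The vertex $v_0$ is joined to $v_a,v_b,v_c$, and these four vertices have weight $0$. The vertices $v_a,v_b,v_c$ carry $m$ leaves each, of weights $-a_j$, $-b_j$ and $+c_i$ respectively.
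\end{defn}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (-2,0)--(2,0) (0,0)--(0,-1.3);
\draw (-3.8,0.7)--(-2,0)--(-3.8,-0.7) (3.8,0.7)--(2,0)--(3.8,-0.7);
\draw (-1,-2.4)--(0,-1.3)--(1,-2.4);
\foreach \p in {(0,0),(-2,0),(2,0),(0,-1.3),(-3.8,0.7),(-3.8,-0.7),(3.8,0.7),(3.8,-0.7),(-1,-2.4),(1,-2.4)} \fill \p circle (2pt);
\node[above] at (0,0) {$0$}; \node[below right] at (0,0) {$v_0$};
\node[above] at (-2,0) {$0$}; \node[below] at (-2,0) {$v_a$};
\node[above] at (2,0) {$0$}; \node[below] at (2,0) {$v_b$};
\node[left] at (0,-1.3) {$0$}; \node[right] at (0,-1.3) {$v_c$};
\node[left] at (-3.8,0.7) {$-a_1$}; \node[left] at (-3.8,-0.7) {$-a_m$};
\node[right] at (3.8,0.7) {$-b_1$}; \node[right] at (3.8,-0.7) {$-b_m$};
\node[left] at (-1,-2.4) {$c_1$}; \node[right] at (1,-2.4) {$c_m$};
\node at (-3.8,0.1) {$\vdots$}; \node at (3.8,0.1) {$\vdots$}; \node at (0,-2.4) {$\cdots$};
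\end{tikzpicture}
\caption{The plumbing graph of $M(a,b,c)$.}\label{fig graph}
\end{figure}

Set $\kappa_a=\sum 1/a_j$, $\kappa_b=\sum 1/b_j$ and $\kappa_c=\sum 1/c_i$.

\begin{defn}
The triple $(a,b,c)$ is \textbf{admissible} if:
\begin{itemize}
\item[\rm(A1)] $m\geqslant2$, all $c_i\geqslant 3$, and all $a_j,b_j$ lie in an interval $[K,2K]$ with $K\geqslant m+3$;
\item[\rm(A2)] $\sum c_i=\sum a_j+\sum b_j$;
\item[\rm(A3)] $1/\kappa_c>1/\kappa_a+1/\kappa_b$.
\end{itemize}
A \textbf{matching} is a pair of permutations $\pi,\pi'$ such that $c_i=a_{\pi(i)}+b_{\pi'(i)}$ for all $i$.
\end{defn}

\begin{theorem}\label{thm criterion}
For an admissible triple $(a,b,c)$, the following are equivalent:
\begin{enumerate}
\item $M(a,b,c)$ is a Milnor fiber boundary;
\item $M(a,b,c)$ bounds a compact smooth $4$-manifold with $b_2^+=0$;
\item $(a,b,c)$ has a matching.
\end{enumerate}
\end{theorem}

\begin{ex}\label{ex running}
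Take $a=b=(5,9)$, so that $1/\kappa_a+1/\kappa_b=45/7$. The choices $c=(14,14)$ and $c=(12,16)$ give $1/\kappa_c=7$ and $1/\kappa_c=48/7$, and both are admissible. Only the first has a matching.
\end{ex}

For $x\in\{a,b,c\}$, let $T_x$ be the torus corresponding to the edge $v_0v_x$. These tori cut $M(a,b,c)$ into Seifert manifolds $P_0,P_a,P_b,P_c$, with fibers $h_0,h_a,h_b,h_c$. The piece $P_0$ is the product of a circle and a pair of pants. Each $P_x$ fibers over a disc with $m$ exceptional fibers.

We parametrize the slopes of $T_x$ by $s\in\Q\cup\{\infty\}$, in such a way that $h_x$ is $0$, $h_0$ is $\infty$, and filling $P_0$ along $s$ adds $s$ to the weight of $v_0$. Plumbing exchanges the fiber and the section, so filling $P_x$ along the same slope adds $1/s$ to the weight of $v_x$. For slopes $s_a,s_b,s_c$ on the three tori, we get
\begin{equation}\label{eq euler}
\begin{gathered}
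e(P_0)=s_a+s_b+s_c,\\
e(P_a)=\kappa_a+\frac1{s_a},\qquad e(P_b)=\kappa_b+\frac1{s_b},\qquad e(P_c)=-\kappa_c+\frac1{s_c}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lemma topology}
If $(a,b,c)$ is admissible, then $M(a,b,c)$ is an irreducible rational homology sphere with JSJ tori $T_a,T_b,T_c$. No incompressible torus in it bounds a twisted $I$-bundle over the Klein bottle.
\end{lemma}

\begin{proof}
Diagonalize the intersection form, starting from the leaves. The entries at $v_a,v_b,v_c,v_0$ are $\kappa_a$, $\kappa_b$, $-\kappa_c$ and $1/\kappa_c-1/\kappa_a-1/\kappa_b$. None vanishes, so the manifold is a rational homology sphere.

The four pieces have hyperbolic base orbifolds, and adjacent pieces have different fibers. So the manifold is irreducible and this is its JSJ decomposition. An incompressible torus is isotopic to a vertical torus in one piece. Each of its sides then contains a $\pi_1$-injective Seifert manifold with hyperbolic base, so neither side has a virtually abelian fundamental group.
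\end{proof}

\section{Tools of contact topology}\label{sec tools}

Contact structures are positive and cooriented. Recall that a Stein fillable contact structure is tight.

\subsection{Open books}

An open book supports a contact structure, unique up to isotopy. We need two facts about it, see \cite{Gir02} and \cite{Etn06}.
\begin{itemize}
\item[(O1)] If the monodromy is a product of right-handed Dehn twists, the supported structure is Stein fillable.
\item[(O2)] After an isotopy, the contact planes are as close as we wish to the tangent planes of the pages, outside a given neighbourhood of the binding.
\end{itemize}

\begin{defn}
A \textbf{multitwist} is a product of powers, of any signs, of Dehn twists along disjoint curves. A diffeomorphism of a compact surface is \textbf{pseudo-periodic} if some positive power of it is isotopic to a multitwist. The isotopy may move the boundary.
\end{defn}

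\subsection{Convex tori}

We use Giroux's convex surfaces \cite{Gir91}, as presented in \cite[Section 3]{Hon00}. Let $\xi$ be tight. An embedded torus becomes convex after a $C^\infty$-small perturbation. Its dividing curves are then parallel and essential, and their slope is called the \textbf{slope of the convex torus}. If the characteristic foliation is nonsingular, it has closed leaves, and they have this slope.

\begin{itemize}
\item[(C1)] After a small isotopy, a convex torus of slope $\sigma$ contains a Legendrian curve of slope $\sigma$ whose contact framing is the framing given by the torus. Conversely, a torus containing such a curve can be made convex, of slope $\sigma$, by a small isotopy.
\item[(C2)] Suppose that $T^2\times[0,1]$ has convex boundary, of slopes $\sigma_0\neq\sigma_1$. Consider the arc of slopes from $\sigma_0$ to $\sigma_1$, in the direction in which a positive contact structure turns. Every rational slope of this arc is the slope of a convex torus parallel to the boundary \cite[Proposition 4.16]{Hon00}.
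\end{itemize}

\begin{rk}\label{rk direction}
When a torus moves out of a Seifert manifold $P$, the direction in {\rm(C2)} is the one in which $e(P)$ decreases. By {\rm(E1)}, it is enough to check one example. In the standard $S^3\subset\C^2$ with its Hopf fibration, the solid torus $\{|z_2|^2\leqslant r\}$, with the slope of the characteristic foliation of its boundary, has $e=-r$.
\end{rk}

\begin{defn}
A \textbf{Legendrian fiber} of a Seifert manifold $P\subset(M,\xi)$ is a Legendrian knot in $P$ which, with its contact framing, is isotopic in $P$ to a regular fiber framed by the nearby fibers.
\end{defn}

Suppose that $P$ has convex boundary and no Legendrian fiber. By (C1), no boundary torus has the slope of the fiber. From now on, $e(P)$ is computed with the slopes of the convex boundary tori.

\begin{lemma}\label{lemma monotone}
Let $P\subset P'$ be Seifert manifolds with convex boundary in a tight contact manifold. Assume that $P'$ is obtained by attaching a thickened torus or a solid torus to one boundary component of $P$, and extending the fibration. If $P'$ has no Legendrian fiber, then neither has $P$, and $e(P')\leqslant e(P)$.
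\end{lemma}

\begin{proof}
A Legendrian fiber of $P$ is one of $P'$. For a thickened torus, (C1) and (C2) show that the arc from the old slope to the new one avoids the fiber. By Remark \ref{rk direction}, $e$ decreases along this arc.

For a solid torus, make its core transverse to $\xi$. The core has thin tubular neighbourhoods with convex boundaries whose slopes tend to the meridian. Apply the first case to their complements and pass to the limit using (E1).
\end{proof}

\subsection{L-spaces}

An \textbf{L-space} is a rational homology sphere $M$ such that $\widehat{HF}(M)$ is free of rank $|H_1(M;\Z)|$. This property does not depend on the orientation. For graph manifolds, the coefficients $\Z$ and $\Z/2$ give the same notion \cite{HRRW20}. For a rational homology solid torus $Q$, let $\mathcal L(Q)$ be the set of slopes whose Dehn fillings are L-spaces.

\begin{itemize}
\item[(L1)] The link of a rational surface singularity is an L-space \cite{Nem05}.
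\item[(L2)] If $\mathcal L(Q)$ contains two distinct slopes, it contains all the rational slopes of the arc which joins them and avoids the rational longitude \cite[Proposition 1.3 and Theorem 1.6]{RR17}.
\item[(L3)] Let $M=Q\cup Q'$. If every slope of the common boundary lies in the interior of $\mathcal L(Q)$ or in the interior of $\mathcal L(Q')$, then $M$ is an L-space \cite[Theorem 4]{HRRW20}.
\item[(L4)] A symplectic filling of an L-space has $b_2^+=0$ \cite[Theorem 1.4]{OSz04}.
\end{itemize}

\section{An inequality for Milnor fiber boundaries}\label{sec euler}

\subsection{The open book of a smoothing}

The next proposition is close to results of \cite{NS12} and \cite{Cur20}, which also use a second function $g$; see \cite{Cau07} for the contact structure. We give a direct proof, based on the surfaces $\{f=g^k\}$ introduced by Iomdin \cite{Iom74}.

\begin{prop}\label{prop open book}
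A connected Milnor fiber boundary has an open book whose monodromy is both pseudo-periodic and a product of right-handed Dehn twists.
\end{prop}

\begin{proof}
Since $V(f)$ is reduced, its singular locus has dimension at most $1$. At the other points of $V(f)$, the space $X$ is smooth and $f$ is a submersion. Embed $X$ in an affine space and let $g$ be a generic linear form. Then $X$ is smooth and $\Phi=(f,g)$ is a submersion at every point of $\Phi^{-1}(0)\setminus\{0\}$.

Restrict $\Phi$ to $\{\rho\leqslant\varepsilon\}\cap\Phi^{-1}(U)$, where $U$ is a small bidisc with coordinates $(u,v)$. The critical locus, including $\Sing(X)$, is finite over $U$. By Sard's theorem its image lies in a curve $\Delta$, which we take to contain $\{u=0\}$. Over $U\setminus\Delta$, the map $\Phi$ is a locally trivial fibration whose fiber is a compact surface $\Sigma$ with boundary. The fibration formed by the boundaries is trivial over all of $U$; see \cite[Theorem 2.8]{Loo84}.

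For $k$ large, each branch of $\Delta$ other than $\{u=0\}$ satisfies $|u|>|v|^k$ in a punctured neighbourhood of the origin. So for small $\eta<1$ the set
$$\Omega=\{0<|u|\leqslant|v|^k,\ |v|\leqslant\eta\}$$
misses $\Delta$. For $0<|t|\ll\eta^k$, let $W=\Phi^{-1}(\{u=t,\ |v|\leqslant\eta\})$. By Lemma \ref{lemma polydisc}, $\partial W$ is diffeomorphic to $\partial F$.

The manifold $\partial W$ is the union of $\partial\Sigma\times D^2$ and of the bundle over the circle $\{u=t,\ |v|=\eta\}\subset\Omega$. This is an open book with page $\Sigma$, and $\Sigma$ is connected because $\partial W$ is. The holomorphic function $g$ has finitely many critical points on the smooth surface $W$, all in the interior. Morsifying them expresses the monodromy as a product of right-handed Dehn twists.

The group $\pi_1(\Omega)\simeq\Z^2$ is generated by the loops $\{u=v^j,\ |v|=\eta\}$ for $j=k$ and $j=k+1$. The monodromy along such a loop is that of the holomorphic function $g$ on the complex surface $\{f=g^j\}$, which is smooth outside the origin. Resolve this surface so that $\{g=0\}$ has normal crossings. The local model $g=z_1^pz_2^q$ then shows, as usual, that a power of this monodromy is a multitwist.

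We have obtained two commuting multitwists. Each preserves the family of twisting curves of the other, so the two families can be made disjoint; see \cite{FM12}. Hence a subgroup of finite index of $\pi_1(\Omega)$ acts by multitwists. Every element of $\pi_1(\Omega)$ thus has pseudo-periodic monodromy.
\end{proof}

\subsection{From the open book to the JSJ decomposition}

The open book cuts the manifold into Seifert pieces, but along many more tori than the JSJ decomposition, and these tori may be compressible. The following information survives when the extra tori are removed.

\begin{prop}\label{prop euler}
Let $M$ be an irreducible rational homology sphere which is not a Seifert manifold, and in which no incompressible torus bounds a twisted $I$-bundle over the Klein bottle. Let $\xi$ be a tight contact structure on $M$, supported by an open book with pseudo-periodic monodromy.

For every $\delta>0$, the JSJ tori can be isotoped to convex tori such that each JSJ piece $P$ either has a Legendrian fiber or satisfies $e(P)<\delta$.
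\end{prop}

\begin{proof}
Call \emph{decomposition} a finite family of disjoint convex tori, together with a Seifert fibration on each complementary piece which is not a solid torus. All the tori separate, since $b_1(M)=0$. The \emph{defect} of a piece $P$ is $0$ if $P$ is a solid torus or has a Legendrian fiber, and $\max(0,e(P))$ otherwise. The defect of a decomposition is the sum of the defects of its pieces.

\smallskip
\textbf{Step 1: there is a decomposition of defect less than $\delta$.}
By the Nielsen--Thurston classification \cite{FM12}, the monodromy can be chosen to preserve a family of disjoint annuli and to be isotopic to a periodic map on their complement. On the annuli it is also freely isotopic to a periodic map. This gives tori, transverse to the pages, which cut $M$ into tubular neighbourhoods of the binding and Seifert manifolds whose fibers are transverse to the pages. By (E3), each of these Seifert manifolds has $e=0$ for the slopes cut out by the pages.

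By (O2), we may assume that the characteristic foliation of each torus is nonsingular and as close as we wish to its fibration by the circles cut out by the pages. This remains true after a small perturbation making the torus convex. The slope of a closed leaf is then as close as we wish to the slope of the pages. By (E1), the defect can be made less than $\delta$.

\smallskip
Among the decompositions of defect less than $\delta$, choose one with the least number of tori. It has at least one torus, since $M$ is not a Seifert manifold.

\smallskip
\textbf{Step 2: no piece is a solid torus.}
Suppose that $V$ is one, and let $P$ be the adjacent piece. It is not a solid torus, because $M$ is not a lens space or a sphere. Let $h$ be its fiber. If $h$ is not the meridian of $V$, the fibration extends to $P\cup V$. By Lemma \ref{lemma monotone}, removing $\partial V$ does not increase the defect, which contradicts minimality.

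Suppose now that $h$ is the meridian of $V$. The base of $P$ is planar, since all tori in $M$ separate. Let $N_1,\dots,N_r$ be the components of the complement of $P\cup V$, and let $q$ be the number of exceptional fibers of $P$. The manifold $P\cup V$ is a connected sum of $r$ solid tori with meridian $h$ and of $q$ lens spaces $L_j\neq S^3$. Hence
$$M=N_1(h)\,\#\cdots\#\,N_r(h)\,\#\,L_1\,\#\cdots\#\,L_q,$$
where $N_i(h)$ is the Dehn filling of $N_i$ along $h$. As $M$ is irreducible and not a Seifert manifold, we have $q=0$, $r\geqslant1$ and, after renumbering, $N_i(h)=S^3$ for $i\geqslant2$. The complement of $N_1$ is therefore a solid torus. Removing all the tori in its interior, among which is $\partial V$, again contradicts minimality.

\smallskip
\textbf{Step 3: the decomposition is the JSJ decomposition.}
No piece is a thickened torus, since by Lemma \ref{lemma monotone} we could absorb it into an adjacent piece without increasing the defect.

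Two adjacent pieces have different fibers on their common torus. Otherwise we could merge them. The union would either have a Legendrian fiber, or have Euler number given by (E2), and in both cases the defect would not increase.

Thus all the tori are incompressible, and by hypothesis no piece is a twisted $I$-bundle over the Klein bottle. Each piece has therefore a unique Seifert fibration up to isotopy, and these fibrations do not match across any torus. This characterizes the JSJ decomposition up to isotopy. Each piece has defect less than $\delta$, as required.
\end{proof}

\section{Proof of the criterion and NP-hardness}\label{sec proof}

In Subsections \ref{subs definite} and \ref{subs lattice}, the triple $(a,b,c)$ is admissible and $M=M(a,b,c)$.

\subsection{A negative definite filling}\label{subs definite}

Assume that $M$ is a Milnor fiber boundary. Let $\xi$ be the contact structure supported by the open book of Proposition \ref{prop open book}. By (O1) it has a Stein filling $W$, so it is tight. We will show that $b_2^+(W)=0$, which proves $(1)\Rightarrow(2)$ in Theorem \ref{thm criterion}.

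\begin{lemma}\label{lemma knot}
There is a Legendrian knot in $(M,\xi)$ which, with its contact framing, is isotopic to a curve of $T_c$ framed by $T_c$, whose slope $\sigma$ satisfies $\sigma\leqslant0$ or $\sigma=\infty$.
\end{lemma}

\begin{proof}
By (A3), we can choose $0<\delta<\min(\kappa_a,\kappa_b)$ such that
\begin{equation}\label{eq delta}
\frac1{\kappa_c+\delta}-\frac1{\kappa_a-\delta}-\frac1{\kappa_b-\delta}>\delta.
\end{equation}
By Lemma \ref{lemma topology}, Proposition \ref{prop euler} applies. Let $s_a,s_b,s_c$ be the slopes of the resulting convex tori.

Suppose that the lemma is false. The fibers $h_0$ and $h_c$ are the curves of slopes $\infty$ and $0$ on $T_c$. So $P_0$ and $P_c$ have no Legendrian fiber, and $e(P_0)<\delta$, $e(P_c)<\delta$. By (C1), we have $0<s_c<\infty$, and no convex torus parallel to $T_a$ or $T_b$ has slope $h_0$. In particular $s_a$ and $s_b$ are finite. From \eqref{eq euler} we get
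$$s_c>\frac1{\kappa_c+\delta}.$$

We claim that $s_a>-1/(\kappa_a-\delta)$. We may assume that $s_a<0$. Suppose that $P_a$ has a Legendrian fiber. It lies on a torus $T'\subset P_a$, parallel to $T_a$, which induces its contact framing. By (C1) we can make $T'$ convex of slope $h_a$. Along the arc of slopes from $T'$ to $T_a$, the coordinate $1/s$ decreases from $+\infty$ to $1/s_a<0$, by Remark \ref{rk direction}. It passes through $0$, which is the slope $h_0$. By (C2), this contradicts the previous paragraph. Hence $P_a$ has no Legendrian fiber, so $\kappa_a+1/s_a<\delta$, and the claim follows.

In the same way, $s_b>-1/(\kappa_b-\delta)$. Now \eqref{eq delta} gives $e(P_0)=s_a+s_b+s_c>\delta$, a contradiction.
\end{proof}

Let $Q=P_0\cup P_a\cup P_b$, so that $T_c$ cuts $M$ into $Q$ and $P_c$.

\begin{lemma}\label{lemma slopes}
For a large integer $N$, the set $\mathcal L(Q)$ contains all slopes outside $I=[0,N]$, and $\mathcal L(P_c)$ contains all slopes outside $J=[1/N,+\infty]$.
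\end{lemma}

\begin{proof}
The rational longitude of $Q$ is $s=1/\kappa_a+1/\kappa_b$, and that of $P_c$ is $s=1/\kappa_c$. For $N$ large they lie inside $I$ and $J$ respectively. By (L1) and (L2), it is enough to show that the fillings at the endpoints are, up to orientation, links of rational singularities. Using Remark \ref{rk chains}, these fillings are given up to orientation by the following graphs:
\begin{itemize}
\item for $P_c$ and $s=\infty$, the graph $G(c)$;
\item for $P_c$ and $s=1/N$, a vertex of weight $-N$ with leaves of weights $-c_i$;
\item for $Q$ and $s=0$, the graph $G(a_1,\dots,a_m,b_1,\dots,b_m)$, after absorbing the vertex $v_0$, which now has weight $0$ and valency $2$;
\item for $Q$ and $s=N$, a vertex of weight $-N$ joined to the centers of $G(a)$ and $G(b)$.
\end{itemize}
In the first three trees, each weight is at most minus the valency, with strict inequality at the leaves. They are therefore rational, with reduced fundamental cycle.

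The last tree is a subgraph of a graph that blows down to a smooth point, so it is rational too. To see this, start with a $(-1)$-curve $E$. Blow up $a_1$ times above one of its points, always on the strict transform of $E$. The last curve $A$ meets $E$ and carries a chain of $a_1-1$ curves of weight $-2$. For each $j\geqslant2$, blow up a general point of $A$, then a general point of the last curve created, and so on, $a_j$ times in all. Now $A$ is the center of a copy of $G(a)$. Do the same for $b$, and blow up general points of $E$ until $E^2=-N$.
\end{proof}

\begin{prop}\label{prop definite}
The filling $W$ satisfies $b_2^+(W)=0$.
\end{prop}

\begin{proof}
Attach Stein $2$-handles to $W$ along $n$ Legendrian push-offs of the knot of Lemma \ref{lemma knot}. This gives a Stein domain $W_n\supset W$ \cite{Eli90}. Its boundary is obtained from $M$ by surgery on $n$ parallel curves of slope $\sigma$, with framing $-1$ relative to $T_c$. Equivalently, $Q$ and $P_c$ are reglued by the $n$-th power of a Dehn twist along $\sigma$. We check that, for $n$ large, the closed arcs $I$ and $J$ become disjoint under the new gluing.
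\begin{itemize}
\item If $-\infty<\sigma<0$, then $\sigma\notin I\cup J$. A large power of the twist moves $I$ into a small neighbourhood of $\sigma$, which misses $J$.
\item If $\sigma=\infty$, each surgery adds a leaf of weight $-1$ to $v_0$. Blowing these leaves down raises the weight of $v_0$ by $n$. So $I$ is replaced by $[-n,N-n]$, which misses $J$ for $n>N$.
\item If $\sigma=0$, the weight of $v_c$ is raised by $n$. So $J=\{0\leqslant 1/s\leqslant N\}$ is replaced by $\{-n\leqslant1/s\leqslant N-n\}$, which misses $I$ for $n>N$.
\end{itemize}
By Lemma \ref{lemma slopes} and (L3), $\partial W_n$ is an L-space. By (L4), $W_n$ contains no homology class of positive square. The same is then true of $W$.
\end{proof}

\subsection{From the filling to a matching}\label{subs lattice}

By Remark \ref{rk chains}, $-M$ bounds the plumbed $4$-manifold $\Pi$ defined by the following configuration $D$ of spheres:
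\begin{itemize}
\item two spheres $L$ and $H$ of square $0$, meeting once;
\item spheres $C_1,\dots,C_m$ meeting $H$, with $C_i^2=-c_i$;
\item copies of $G(a)$ and $G(b)$, whose centers $A$ and $B$ meet $L$.
\end{itemize}
Diagonalizing from the leaves gives negative entries on the chains and on the $C_i$. The entries at $A,B,H,L$ are $-\kappa_a$, $-\kappa_b$, $\kappa_c$ and $1/\kappa_a+1/\kappa_b-1/\kappa_c$. By (A3), $b_2^+(\Pi)=1$.

\begin{prop}\label{prop lattice}
If $M$ bounds a compact smooth $4$-manifold $W$ with $b_2^+(W)=0$, then $(a,b,c)$ has a matching.
\end{prop}

\begin{proof}
Since $M$ is a rational homology sphere, the closed manifold $W\cup\Pi$ has $b_2^+=1$. A neighbourhood of $L\cup H$ is a punctured $S^2\times S^2$. So $W\cup\Pi=Z\,\#\,(S^2\times S^2)$, with $Z$ negative definite. By Donaldson's theorem, which needs no hypothesis on $\pi_1(Z)$ \cite{Don87}, the intersection form of $Z$ is diagonal.

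After changing the sign of the form, the orthogonal complement of $L$ and $H$ in $H_2(\Pi)$ thus embeds in a standard Euclidean lattice $\Z^n$. This complement contains the classes of the $2m$ chains, and the classes
$$\alpha=A-H,\qquad\beta=B-H,\qquad\gamma_i=C_i-L.$$
Their Euclidean products satisfy
$$\langle\alpha,\alpha\rangle=\langle\beta,\beta\rangle=m,\qquad \langle\alpha,\gamma_i\rangle=\langle\beta,\gamma_i\rangle=1,\qquad \langle\gamma_i,\gamma_i\rangle=c_i.$$
The $\gamma_i$ are orthogonal to each other and to all the chains.

\smallskip
\textbf{The blocks.}
Each chain has length $k-1\geqslant4$, where $k$ is one of the $a_j$ or $b_j$. Up to signs and order of the basis, such a chain has only one embedding, namely $e_2-e_1,\dots,e_k-e_{k-1}$. We start it at the end adjacent to $A$ or $B$, and call $\{e_1,\dots,e_k\}$ its \emph{block}. A vector orthogonal to the chain has constant coordinates on the block. If this vector has square $2$, the constant is $0$. So the $2m$ blocks are disjoint.

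On the block of the $j$-th chain of $A$, the coordinates of $\alpha$ have the form $(l+1,l,\dots,l)$. Since $a_j-1>m=\langle\alpha,\alpha\rangle$, we have $l=0$. These $m$ blocks then account for the whole square of $\alpha$. So $\alpha$ is the sum of the first vectors of the blocks of $A$. The same holds for $\beta$ and $B$.

Let $p_{ij}$ and $q_{ij}$ be the constant values of $\gamma_i$ on the $j$-th blocks of $A$ and of $B$. The products with $\alpha$ and $\beta$ give
\begin{equation}\label{eq rows}
\sum_jp_{ij}=\sum_jq_{ij}=1\qquad\text{for all }i.
\end{equation}

\textbf{The sum of the $\gamma_i$.}
Let $\gamma=\sum\gamma_i$, and write its value on the $j$-th block of $A$ as $1+u_j$. By \eqref{eq rows}, $\sum u_j=0$. Let $S$ be the sum of the positive $u_j$. An integer $u$ satisfies $u^2+2u\geqslant3u$ if $u\geqslant0$, and $u^2+2u\geqslant u$ if $u<0$. By (A1),
$$\sum_ja_j(1+u_j)^2-\sum_ja_j\ \geqslant\ 3KS-2KS=KS.$$
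So the blocks of $A$ contribute at least $\sum a_j$ to $\langle\gamma,\gamma\rangle$, with equality only if all $u_j$ vanish. The same holds for $B$. But $\langle\gamma,\gamma\rangle=\sum c_i=\sum a_j+\sum b_j$ by (A2). Hence $\gamma$ has coordinate $1$ on every vector of every block, and $0$ elsewhere.

\smallskip
\textbf{The matching.}
Let $x_1,\dots,x_n$ be the coordinates of $\gamma_i$. The equality $\langle\gamma_i,\gamma_i\rangle=\langle\gamma_i,\gamma\rangle$ reads
$$\sum_{\text{in the blocks}}(x_r^2-x_r)+\sum_{\text{outside}}x_r^2=0.$$
Every term is nonnegative. So $\gamma_i$ vanishes outside the blocks, and all $p_{ij},q_{ij}$ are $0$ or $1$. The matrices $(p_{ij})$ and $(q_{ij})$ have row sums $1$ by \eqref{eq rows}, and column sums $1$ by the description of $\gamma$. They are therefore the matrices of permutations $\pi$ and $\pi'$, and $c_i=\langle\gamma_i,\gamma_i\rangle=a_{\pi(i)}+b_{\pi'(i)}$.
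\end{proof}

\subsection{From a matching to a smoothing}

The next proposition does not need admissibility, and it completes the proof of Theorem \ref{thm criterion}. It uses the classical method of sweeping out a cone, see \cite{Pin74}.

\begin{prop}\label{prop construction}
If $(a,b,c)$ has a matching, then $M(a,b,c)$ is a Milnor fiber boundary. The total space of the smoothing can be taken normal and weighted homogeneous.
\end{prop}

\begin{proof}
Reorder $a$ and $b$ so that $c_i=a_i+b_i$. In $\PP^1\times\PP^1$, consider the curves
$$L=\{x=\infty\},\quad H=\{y=\infty\},\quad A=\{y=0\},\quad B=\{y=1\},\quad C_i=\{x=i\}.$$
Blow up $a_i$ times above $A\cap C_i$, always on the strict transform of $C_i$. This produces a chain of $a_i-1$ curves of square $-2$ attached to $A$, and a $(-1)$-curve joining this chain to $C_i$. In the same way, blow up $b_i$ times above $B\cap C_i$.

In the resulting surface $Y$, we have $A^2=B^2=-m$ and $C_i^2=-c_i$. So these curves, together with $L$, $H$ and the chains, form the configuration $D$ of Subsection \ref{subs lattice}. The complement of an open regular neighbourhood of $D$ has boundary $M(a,b,c)$.

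Start with $L+H$ and add the other components of $D$ one at a time, each adjacent to an earlier one, with a sufficiently small positive rational coefficient. Clearing denominators gives an effective divisor $D'$ with support $D$, which has positive degree on each of its components. Every other curve meets $D$: a curve missing $L\cup H$ is exceptional, and the exceptional curves outside $D$ meet some $C_i$. By the Nakai--Moishezon criterion, $D'$ is ample.

Let $R=\bigoplus_{k\geqslant0}H^0(Y,kD')$, and let $\phi\in R_1$ be the section with divisor $D'$. The ring $R$ is normal, and $R[1/\phi]=\OO(Y\setminus D)[\phi^{\pm1}]$. Let $\nu$ be a common multiple of the coefficients of $D'$, and let $X$ be the normalization of $\operatorname{Spec}R[f]/(f^\nu-\phi)$. It is a normal, positively graded threefold, in which $f$ has weight $1$. The open set $X\setminus V(f)\simeq(Y\setminus D)\times\C^*$ is smooth.

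At a general point of $\{\phi=0\}$ we can write $\phi=z^p$, where $z$ is a local coordinate and $p$ divides $\nu$. The branches of $X$ above this point are $z=\zeta f^{\nu/p}$ with $\zeta^p=1$, and $f$ vanishes on them to order one. Since $X$ is normal, $V(f)$ is reduced. So $f$ is a smoothing at the vertex of $X$.

Take homogeneous coordinates $z_r$ on $X$, of weights $w_r$ dividing $w$, and set $\rho=\sum|z_r|^{2w/w_r}$. The $\C^*$-action identifies the Milnor fiber with the subset $\{\rho\leqslant\varepsilon|t|^{-2w}\}$ of $\{f=1\}=Y\setminus D$. For $t$ small, this is the complement of an open regular neighbourhood of $D$ \cite{Dur83}.
\end{proof}

\begin{ex}
Let $a=b=(5,9)$, as in Example \ref{ex running}. The choices $c=(14,14)$ and $c=(10,18)$ give Milnor fiber boundaries, but their midpoint $c=(12,16)$ does not. So, on a fixed graph, the weights of Milnor fiber boundaries need not be the integer points of a convex set. The weights allowed by Grauert's criterion always are.
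\end{ex}

\subsection{The reduction}

The problem \textsc{numerical matching with target sums} asks whether three given sequences $a,b,c$ of $m$ positive integers have a matching. It is NP-complete even when the integers are written in unary \cite[Problem SP17]{GJ79}.

\begin{proof}[Proof of the first theorem of the introduction]
By Theorem \ref{thm criterion} and Lemma \ref{lemma topology}, it is enough to turn any instance, in polynomial time, into an admissible one with the same answer. Whenever we can find the answer directly, we output the corresponding triple of Example \ref{ex running}. So we may assume that $m\geqslant2$ and that (A2) holds.

Let $K$ be the largest of $m+3$ and of the $a_j,b_j$. Add $K$ to each $a_j$ and $b_j$, and add $2K$ to each $c_i$. The answer is unchanged, and now (A1) and (A2) hold. If (A3) holds, we output this triple.

Suppose that (A3) fails. By Minkowski's inequality with exponent $-1$, the function $x\mapsto(\sum1/x_i)^{-1}$ is superadditive on positive vectors, with equality only for proportional vectors. In a matching, the reordered sequences $a$ and $b$ must therefore be proportional. So a matching exists if and only if $c=a+b$ once the three sequences are sorted, and we find the answer directly.
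\end{proof}

\begin{rk}
The proof applies to any class of smoothings containing those of Proposition \ref{prop construction}, such as the smoothings with normal total space. It also shows that it is NP-hard to decide whether a graph manifold bounds a negative definite smooth $4$-manifold.
\end{rk}

\section{Links of hypersurfaces}\label{sec hyp}

\begin{defn}
A \textbf{line combinatorics} $\Lambda$ on $d\geqslant3$ elements is a family of subsets of $\{1,\dots,d\}$, called multiple points, such that each has at least three elements and any two have at most one element in common. It is \textbf{realizable} if there are $d$ distinct lines in $\PP^2(\C)$ whose points of multiplicity at least $3$ give exactly these subsets.

The graph $\Gamma_\Lambda$ has a vertex of weight $-d-n_i$ for each element $i$, where $n_i$ is the number of multiple points containing $i$. It has a vertex of weight $-1$ for each multiple point, joined to the elements of that point. Two elements are joined by an edge when no multiple point contains both.
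\end{defn}

Blowing down the $(-1)$-vertices gives the matrix with diagonal entries $-d$ and all other entries $1$. Its eigenvalues are $-1$ and $-d-1$. So $\Gamma_\Lambda$ is negative definite, and it always defines the link of a normal surface singularity.

\begin{theorem}\label{thm hyp}
The manifold $M_{\Gamma_\Lambda}$ is the link of an isolated hypersurface singularity of $\C^3$ if and only if $\Lambda$ is realizable.
\end{theorem}

\begin{proof}
The ``if'' part is Luengo's construction of superisolated singularities \cite{Lue87}. Let $f_d$ be the equation of a realization, and let $f_{d+1}$ be a form of degree $d+1$ which vanishes at none of its singular points. One blow-up resolves $\{f_d+f_{d+1}=0\}$. The exceptional curve is the arrangement $Z=\sum E_i$, and $Z\cdot E_i=-1$, so $E_i^2=-d$. Blowing up the multiple points gives $\Gamma_\Lambda$.

Conversely, let $S=\{f=0\}\subset(\C^3,0)$ be an isolated singularity with link $M_{\Gamma_\Lambda}$. Denote by $\mathfrak m$ its maximal ideal and by $\mu$ its multiplicity. The oriented link determines the graph of the minimal good resolution \cite[Theorem 2]{Neu81}, so this graph is $\Gamma_\Lambda$. Contracting its $(-1)$-curves gives a resolution $\tilde S$. Its exceptional curve $Z=\sum E_i$ consists of $d$ smooth rational curves with incidences $\Lambda$, and
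$$E_i^2=-d,\qquad Z\cdot E_i=-1,\qquad Z^2=-d.$$
The form $\omega=dx\wedge dy/f_z$ has neither zeros nor poles on $S\setminus\{0\}$. By adjunction, its divisor on $\tilde S$ is $-(d-2)Z$.

\smallskip
\textbf{Step 1: $\mu\geqslant d$.}
Let $\tau\colon\hat S\to\tilde S$ be a sequence of point blow-ups such that $\mathfrak m\OO_{\hat S}=\OO(-\hat Z)$ is invertible. Write $\hat Z=\tau^*Z+Z'$ with $Z'\geqslant0$. Then
$$\mu=-\hat Z^2=d-2\,\tau^*Z\cdot Z'-Z'^2\geqslant d,$$
with equality only if $Z'=0$.

\smallskip
\textbf{Step 2: $\mu\leqslant d$.}
Choose a component $E$ of $\hat Z$ with $\hat Z\cdot E<0$, and let $\nu$ be its coefficient in $\hat Z$. The map $(x:y:z)$ is not constant on $E$. In generic coordinates, $x$ and $y$ have order $\nu$ along $E$, and $y/x$ is not constant on $E$. So $dx\wedge dy=x\,dx\wedge d(y/x)$ has order $2\nu-1$. Since $f_z\in\mathfrak m^{\mu-1}$,
$$\operatorname{ord}_E\omega\leqslant2\nu-1-(\mu-1)\nu=-1-(\mu-3)\nu.$$
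On the other hand, the divisor of $\omega$ on $\hat S$ is at least $-(d-2)\tau^*Z$, so $\operatorname{ord}_E\omega\geqslant-(d-2)\nu$. Hence $\mu-3<d-2$.

\smallskip
\textbf{Step 3: the tangent cone realizes $\Lambda$.}
We have shown that $\mu=d$ and $Z'=0$. So $\mathfrak m\OO_{\tilde S}=\OO(-Z)$, and $\tilde S$ maps to the blow-up $S'$ of $S$ at the origin. This map $n$ contracts no curve, since $Z\cdot E_i<0$. It is therefore the normalization of $S'$.

The surface $S'$ is a hypersurface in the blow-up of $\C^3$. Let $E'$ be its exceptional Cartier divisor, so that $n^*E'=Z$. By adjunction, $\omega$ has divisor $-(d-2)E'$ as a section of the dualizing sheaf $\omega_{S'}$. Thus $n^*\omega_{S'}$ and $\omega_{\tilde S}$ coincide as sheaves of meromorphic forms. But $\omega_{\tilde S}$ is the product of $n^*\omega_{S'}$ by the conductor ideal. The conductor is therefore trivial, and $n$ is an isomorphism.

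It follows that $Z$ is the projectivized tangent cone of $S$, a curve in $\PP^2$. Its components have degree $-Z\cdot E_i=1$, so they are lines realizing $\Lambda$.
\end{proof}

\begin{ex}
The Fano plane is not realizable over $\C$. So its incidence graph, with weight $-10$ on the seven lines and $-1$ on the seven points, defines a singularity link which is not the link of an isolated hypersurface singularity.
\end{ex}

\begin{rk}
Mn\"ev's theorem \cite{Mne88}, in the explicit form of \cite[Section 5]{Car15}, turns any finite system of polynomial equations over $\Z$ into a line combinatorics $\Lambda$ which is realizable if and only if the system has a complex solution. By Theorem \ref{thm hyp}, the system has a complex solution if and only if $M_{\Gamma_\Lambda}$ is the link of an isolated hypersurface singularity.
\end{rk}

\appendix
\section{Cutting the Milnor fiber by a second function}

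The following lemma is of a classical type, going back to L\^e; compare \cite{NS12} and \cite{Cur20}. We keep the notations of the proof of Proposition \ref{prop open book}.

\begin{lemma}\label{lemma polydisc}
For $0<|t|\ll\eta\ll\varepsilon\ll1$, the boundary of $W=F\cap\{|g|\leqslant\eta\}$, with its corners rounded, is diffeomorphic to $\partial F$.
\end{lemma}

\begin{proof}
Choose a stratification of $V(f)$ satisfying Thom's condition $a_f$ \cite{Hir77}. By the curve selection lemma, as in \cite[Corollary 3.4]{Mil68}, the following holds for $\varepsilon$ small. At a point of a stratum where $\rho\leqslant\varepsilon$ and $g\neq0$, no convex combination of $d\rho$ and $d|g|^2$ vanishes on the tangent space of the stratum.

Fix $\eta$. For $t$ small, the same property holds on $F\cap\{|g|\geqslant\eta\}$. Otherwise, a sequence of points where it fails would converge to a point of $V(f)$ with $|g|\geqslant\eta$. A convex combination would then vanish on a limit of tangent planes to the levels of $f$. By condition $a_f$, this limit contains the tangent space of the stratum, a contradiction.

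Hence $F\cap\{|g|\geqslant\eta\}$ carries a vector field along which both $\rho$ and $|g|$ increase strictly. Its flow takes $F\cap\{|g|=\eta\}$ onto $\partial F\cap\{|g|\geqslant\eta\}$, fixing their common boundary. Extending by the identity on $\partial F\cap\{|g|\leqslant\eta\}$ identifies $\partial W$ with $\partial F$, with their orientations.
\end{proof}

\end{document}
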